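\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\An}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\iso}{\mathfrak{iso}}
\DeclareMathOperator{\tr}{tr}

\title{An elementary proof of the deformation theorem\\ for conically singular harmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gutwein and Langlais showed that a non-degenerate harmonic map with conical singularities, whose tangent maps are integrable and of least possible Morse index, survives every $C^2$-small change of the domain metric. We give a short proof, which needs neither Fredholm theory on the punctured manifold nor Banach manifolds of singular maps. The linearised equation is solved by a limit of Dirichlet problems, controlled by one explicit barrier. The proof only requires the metrics to be close in $C^{1,\alpha}$, and it dispenses with a hypothesis on the Killing fields of the target.
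\end{abstract}

\tableofcontents

\section{Introduction and background}

\subsection{Context and main result}

Harmonic maps, the critical points of the Dirichlet energy $\frac12\int_M|\diff\phi|^2$, can be singular as soon as the domain has dimension three. The simplest singularities are the conical ones: isolated points at which the map approaches a smooth dilation-invariant \emph{tangent map} at a polynomial rate.

Eells--Lemaire \cite{EL} proved that a smooth harmonic map without Jacobi fields persists when the metrics are perturbed; see \cite{BPS} for a version allowing Jacobi fields which come from isometries. Singular harmonic maps with varying boundary values were studied by Hardt--Lin \cite{HL} and Hardt--Mou \cite{HM}. The analogue of the Eells--Lemaire theorem for conical singularities is due to Gutwein--Langlais \cite[Theorem 1.1]{GL}. Our purpose is to give a simpler proof of it, in the following slightly stronger form. The terminology is recalled in Section \ref{sec:background}.

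\begin{thm}\label{thm:main}
Let $(M^m,g)$ and $(N,h)$ be closed Riemannian manifolds, $m\geq4$, and let $\phi\colon M\setminus S\to N$ be a harmonic map which is conically singular along a finite set $S$. Assume that the link $\varphi_s\colon\Sp^{m-1}\to N$ of each tangent map has the following properties:
\begin{enumerate}
\item The Jacobi operator $J^{\varphi_s}$ has no eigenvalue in $(-\infty,0]$ other than $3-m$ and $0$.
\item The eigenvalue $3-m$ has multiplicity $m$.
\item The Jacobi fields of $\varphi_s$ are integrable.
\end{enumerate}
Writing $r$ for the distance to $S$, assume also:
\begin{enumerate}
\item[4.] Each Jacobi field of $\phi$ of size $\cO(r^{-1})$ equals $\xi\circ\phi$ for some Killing field $\xi$ of $N$.
\end{enumerate}
Fix $\alpha\in(0,1)$. Then for every smooth metric $\tilde g$ sufficiently close to $g$ in $C^{1,\alpha}$, there are a set $\tilde S\subset M$ with $|\tilde S|=|S|$ and a harmonic map $\tilde\phi\colon(M\setminus\tilde S,\tilde g)\to(N,h)$ which is conically singular along $\tilde S$.
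\end{thm}

\begin{rem}
The statement in \cite{GL} asks in addition that $\tilde g$ be close to $g$ in $C^2$ and that $\xi\mapsto\xi\circ\phi$ be injective on Killing fields. As there, the new map, singular set and tangent maps are close to the old ones (Remark \ref{rem:close}). We do not revisit the supplements on differentiable dependence and local uniqueness in \cite[\S4.2]{GL}.
\end{rem}

We keep the geometric plan of \cite{GL}. The Implicit Function Theorem is applied with three unknowns: a decaying correction, the tangent maps, and the positions of the singular points, which are moved by pulling back the metric. (Compare Joyce \cite{Joyce} for special Lagrangians.) The proof becomes simpler in three places.

The first is the linear theory. In \cite{GL}, the cokernel of the Jacobi operator is described by Lockhart--McOwen theory \cite{LM} and then cancelled by computing boundary pairings, with a separate computation when $m=4$. We never consider this cokernel. By condition 1, the $L^2$-norm of a section over small spheres obeys a maximum principle, with the barrier $r^{-1}-r^{-1+\delta}$ in all dimensions $m\geq4$. Hence the solutions of Dirichlet problems on an exhaustion of $M\setminus S$ have a limit of size $\cO(r^{-1})$, which is exactly the growth covered by condition 4. Conditions 2 and 3 then account for the two leading terms of this limit.

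The second is the non-linear set-up. After embedding $N$ in a Euclidean space, the tension is a map between fixed Banach spaces, and its differentiability follows from a single application of Taylor's formula. No atlas or Banach bundle has to be built. Killing fields enter as a Lagrange multiplier, which is seen to be harmless at the end.

The third is the loss of a derivative caused by pulling back a variable metric. We keep this operation out of the Implicit Function Theorem and deal with it afterwards by Brouwer's fixed point theorem. This is why $C^{1,\alpha}$-closeness suffices.

\begin{rem}
The individual tools have a history. Separation of variables is used for singular perturbation problems in Caffarelli--Hardt--Simon \cite{CHS}, and differential inequalities for norms over cross-sections appear in Agmon--Nirenberg \cite{AN}. Solving an equation modulo infinitesimal symmetries and removing the error by an integral identity is a familiar device, see for instance \cite{LS}; the identity needed here is that of \cite[\S4.1]{GL}. Among recent works, Li \cite{Li} studies singularities of harmonic maps with generic boundary data. He computes the weighted index of the Jacobi operator without \cite{LM}, by a block decomposition which also uses the vanishing of the index of the Dirichlet problem. Carlotto--Li--Wang \cite{CLW} prove a persistence theorem for singular minimal submanifolds by means of an index formula and a Lyapunov--Schmidt reduction.
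\end{rem}

\paragraph{Organisation of the paper.}
\begin{itemize}
\item Section \ref{sec:background} fixes the notation and states the classical results that we quote.
\item Section \ref{sec:linear} solves the Jacobi equation and finds the leading terms of the solutions.
\item Section \ref{sec:tension} writes the deformation problem as an equation between Banach spaces.
\item Section \ref{sec:proof} proves Theorem \ref{thm:main}.
\end{itemize}

\subsection{Background}\label{sec:background}

\subsubsection{Notations and classical results}

Embed $N$ isometrically in some $\R^K$. Let $\pi$ be the nearest point projection, defined near $N$, and for $p\in N$ let $\Pi(p)=\diff\pi_p$ be the orthogonal projection onto $T_pN$. After shrinking the domain of $\pi$, we extend $\pi$ and $\Pi$ to smooth maps on $\R^K$, and we do the same for a basis of the space $\iso(N)$ of Killing fields. In coordinates, the tension of a map $\psi$ into $N$ for a metric $\gamma$ is
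\begin{equation}\label{eq:tension}
\tau_\gamma(\psi)=\Pi(\psi)\,\gamma^{ij}\big(\partial_i\partial_j\psi-\Gamma_{ij}^l\partial_l\psi\big),
\end{equation}
and $\psi$ is harmonic when it vanishes. The Jacobi operator of a harmonic map $\phi$ acts on sections of $\phi^*TN$ by
\begin{equation}\label{eq:jacobi}
J^\phi u=\nabla^*\nabla u-\tr_g\mathrm{Rm}_h(u,\diff\phi)\diff\phi,\qquad\nabla u=\Pi(\phi)\,\diff u .
\end{equation}
For any variation $\psi_t$ of $\phi$ with initial velocity $u$, we have $\frac{\diff}{\diff t}\big|_{t=0}\tau_g(\psi_t)=-J^\phi u$. In particular, $\xi\circ\phi$ is a Jacobi field for each $\xi\in\iso(N)$.

Besides the Implicit Function Theorem and Brouwer's theorem, we only use elliptic theory on compact domains \cite{ADN,GT}. Let $P$ be a connection Laplacian plus terms of lower order, with smooth coefficients.
\begin{itemize}
\item (Schauder estimate.) For $\Omega'\Subset\Omega$ we have $\|u\|_{C^{k+2,\alpha}(\Omega')}\leq C(\|Pu\|_{C^{k,\alpha}(\Omega)}+\|u\|_{L^2(\Omega)})$. The constant depends only on $k$, $\alpha$, the domains, the ellipticity and bounds for the coefficients. A $C^{2,\alpha}$ solution has the regularity that this estimate indicates.
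\item (Fredholm alternative.) On a compact manifold with smooth boundary, $P$ is Fredholm of index zero from $C^{2,\alpha}$ sections vanishing on the boundary to $C^{0,\alpha}$ sections.
\end{itemize}

\subsubsection{Conical singularities}

Let $\An=\{\frac12\leq|x|\leq2\}\subset\R^m$. For a smooth function $u$ on a punctured ball, we write $u=\cO_\infty(r^\nu)$ if $|\partial^ku|=\cO(|x|^{\nu-k})$ for all $k\geq 0$. Equivalently, $u(\rho\,\cdot)=\cO(\rho^\nu)$ in every $C^k(\An)$ as $\rho\to0$.

\begin{Def}
A smooth map $\phi\colon M\setminus S\to N$ is \emph{conically singular} with rate $\mu\in(0,1)$ if, in a chart centred at each $s\in S$,
\[
\phi=\phi_s+\cO_\infty(r^\mu),\qquad\phi_s(x)=\varphi_s(x/|x|),
\]
for some smooth map $\varphi_s\colon\Sp^{m-1}\to N$. We call $\phi_s$ the \emph{tangent map} and $\varphi_s$ its \emph{link}.
\end{Def}

In \cite{GL} the same decay is required of $\exp_{\phi_s}^{-1}\phi$. This is equivalent, as one sees by rescaling to $\An$. Rescaling also shows that a change of chart only composes $\phi_s$ with a linear map. Conditions 1--3 refer to charts in which $g$ is Euclidean at the origin, so that the links are harmonic for the round metric. Condition 3 means that $\varphi_s$ lies in a finite-dimensional manifold of harmonic maps with tangent space $\ker J^{\varphi_s}$. Thus there is a smooth family of harmonic maps $\varphi_{s,w}$, indexed by small $w\in\ker J^{\varphi_s}$, such that
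\begin{equation}\label{eq:integrable}
\varphi_{s,0}=\varphi_s,\qquad\tfrac{\diff}{\diff t}\big|_{t=0}\varphi_{s,tw}=w.
\end{equation}

From now on $\phi$ is as in Theorem \ref{thm:main}, and we set $E=\phi^*TN$ and $J=J^\phi$. We use $g$-normal coordinates at the points of $S$. After multiplying $g$ by a constant, they are defined on disjoint balls of radius $2$. Let $\lambda>0$ be a lower bound for the positive eigenvalues of all the $J^{\varphi_s}$. We decrease the rate $\mu$ of $\phi$ so that
\begin{equation}\label{eq:mu}
\mu(\mu+m-2)<\lambda\qquad\text{and}\qquad1/\mu\notin\mathbb N.
\end{equation}

\section{Linear analysis in weighted spaces}\label{sec:linear}

We first put $J$ in a convenient form near $S$ and introduce weighted H\"older spaces. The comparison principle of Section \ref{sec:comparison} is then used twice in Section \ref{sec:existence}, once to construct solutions and once to expand them.

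\subsection{The Jacobi operator near a singular point}

Fix $s\in S$ and let $A=J^{\varphi_s}$. For a function $u$ defined near $s$, we write $u(r)$ for the function $\theta\mapsto u(r\theta)$ on $\Sp^{m-1}$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, without subscript, refer to $L^2$ of the round unit sphere. We set
\[
D=-r^2\partial_r^2-(m-1)r\partial_r,\qquad\text{so that}\qquad Dr^\nu=-\nu(\nu+m-2)r^\nu .
\]

\begin{lem}\label{lem:polar}
Near $s$ there is a matrix-valued function $P=I+\cO_\infty(r^\mu)$ such that $u\mapsto U=Pu$ identifies sections of $E$ with $r$-dependent sections of $\varphi_s^*TN$, and
\[
P(r^2Ju)=(D+A_r)U .
\]
Here $A_r$ is a second order operator on $\Sp^{m-1}$, and the coefficients of $A_r-A$ are $\cO_\infty(r^\mu)$. Moreover, there is $C_0>0$ such that for small $r$ and all $C^2$ sections $V$ of $\varphi_s^*TN$,
\begin{equation}\label{eq:lower}
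\langle A_rV,V\rangle\geq-(m-3+C_0r^\mu)\|V\|^2 .
\end{equation}
\end{lem}

\begin{proof}
Write $g=\diff r^2+r^2g_r$, and let $\Theta=\sqrt{\det g_{ij}}=1+\cO_\infty(r)$. By \eqref{eq:jacobi},
\begin{equation}\label{eq:polar}
r^2Ju=-\Theta^{-1}r^{3-m}\nabla_r\big(\Theta r^{m-1}\nabla_ru\big)+J_ru-r^2\mathrm{Rm}_h(u,\partial_r\phi)\partial_r\phi,
\end{equation}
where $J_r$ is given by the formula \eqref{eq:jacobi} for the map $\phi(r)$ and the metric $g_r$ on $\Sp^{m-1}$. Parallel transport along rays, starting from $r=0$, is given by the solution of $\partial_rT=\partial_r(\Pi\circ\phi)\,T$ with $T(0)=I$. The coefficient of this equation is $\cO_\infty(r^{\mu-1})$, hence integrable in $r$, and Picard iteration in each $C^k(\Sp^{m-1})$ gives $T=I+\cO_\infty(r^\mu)$.

Take $P=\Theta^{1/2}T^{-1}$. The first term of \eqref{eq:polar} becomes $DU-\Theta^{-1/2}(D\Theta^{1/2})U$, and the other two contain no radial derivative of $U$. Since $\phi(r)$, $g_r$, $\Theta$ and $P$ differ from their limits at $r=0$ by $\cO_\infty(r^\mu)$, the first claim follows.

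By condition 1, the form $\mathfrak q(V)=\langle(A+m-3)V,V\rangle$ is non-negative. One integration by parts and \eqref{eq:jacobi} give
\[
|\langle(A_r-A)V,V\rangle|\leq Cr^\mu\|V\|_{W^{1,2}}^2\leq C_0r^\mu\big(\mathfrak q(V)+\|V\|^2\big).
\]
This implies \eqref{eq:lower} as soon as $C_0r^\mu\leq1$.
\end{proof}

\begin{lem}\label{lem:translations}
For every $v\in\ker(A+m-3)$ there is $a\in\R^m$ such that $r^{-1}v=\partial_a\phi_s$.
\end{lem}

\begin{proof}
Translates of $\phi_s$ are harmonic, so $\partial_a\phi_s$ is a Jacobi field of $\phi_s$. By homogeneity it has the form $r^{-1}v_a$, and \eqref{eq:polar}, applied to $\phi_s$ and the flat metric, gives $0=(D+A)(r^{-1}v_a)=r^{-1}(A+m-3)v_a$. If $v_a=0$ for some $a\neq0$, then $\phi_s(x)=\phi_s(x+ta)\to\phi_s(a)$ as $t\to\infty$, for all $x\notin\R a$. So $\varphi_s$ is constant and $A\geq0$, contrary to condition 2. Hence $a\mapsto v_a$ is injective, and it is onto by condition 2.
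\end{proof}

\subsection{Weighted spaces}

Let $C^{k,\alpha}_\nu$ be the Banach space of vector-valued functions on $M\setminus S$ with norm
\[
\|u\|_{C^{k,\alpha}_\nu}=\|u\|_{C^{k,\alpha}(\{r\geq1/2\})}+\max_{s\in S}\ \sup_{0<\rho\leq1/2}\rho^{-\nu}\|u(\rho\,\cdot)\|_{C^{k,\alpha}(\An)} .
\]
We use the same notation on a single punctured unit ball. The sections of $E$ form a closed subspace $C^{k,\alpha}_\nu(E)$. We need three properties of these spaces.
\begin{enumerate}
\item[(W1)] Multiplication $C^{0,\alpha}_0\times C^{0,\alpha}_\nu\to C^{0,\alpha}_\nu$ is bounded.
\item[(W2)] If $H$ is smooth on an open set $\Omega\subset\R^d$, then $y\mapsto H\circ y$ is a $C^1$ map from $\{y\in C^{0,\alpha}_0\mid\overline{\operatorname{im}y}\subset\Omega\}$ to $C^{0,\alpha}_0$.
\item[(W3)] If a section $u\in C^{2,\alpha}_{\mathrm{loc}}$ satisfies $Ju\in C^{0,\alpha}_{\nu-2}$, and $\|u(r)\|=\cO(r^\nu)$ at each $s$, then $u\in C^{2,\alpha}_\nu(E)$.
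\end{enumerate}
The first is clear. For the second, composition with any smooth function is locally bounded on $C^{0,\alpha}_0$. So Taylor's formula and (W1) bound $H(y+z)-H(y)-\diff H(y)z$ by $C\|z\|_{C^{0,\alpha}_0}^2$ in $C^{0,\alpha}_0$, and the same argument applies to $\diff H$. The third is the Schauder estimate for $u(\rho\,\cdot)$, whose constant is independent of $\rho$ by Lemma \ref{lem:polar}.

\subsection{A comparison principle}\label{sec:comparison}

\begin{lem}\label{lem:comparison}
Let $U$ be a $C^2$ section of $\varphi_s^*TN$ over $[\rho,R]\times\Sp^{m-1}$, and let $B_r$ be operators on the sphere with $\langle B_rU(r),U(r)\rangle\geq q(r)\|U(r)\|^2$ for some function $q$. Suppose that a positive function $\beta\in C^2([\rho,R])$ satisfies
\[
\|(D+B_r)U\|<(D+q)\beta\quad\text{on }(\rho,R),\qquad\|U\|\leq\beta\quad\text{at }\rho\text{ and }R .
\]
Then $\|U\|\leq\beta$ on $[\rho,R]$.
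\end{lem}

\begin{proof}
If not, $\|U\|/\beta$ attains a maximum $c>1$ at an interior point $r_0$. Let $e=U(r_0)/\|U(r_0)\|$ and $y=\langle U,e\rangle$. Then $y\leq c\beta$ with equality at $r_0$, so $Dy\geq cD\beta$ there. At $r_0$ we obtain the contradiction
\[
\|(D+B_r)U\|\geq\langle(D+B_r)U,e\rangle\geq Dy+qy\geq c(D+q)\beta\geq(D+q)\beta.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:barrier}
There are $R\in(0,1)$ and $C>0$ with the following property. If $0<\rho<R$ and $u$ is a $C^2$ section of $E$ over $\{\rho\leq r\leq R\}$ vanishing on $\{r=\rho\}$, then near each $s\in S$,
\[
\|u(r)\|\leq Cr^{-1}\big(\|u(R)\|+\sup|r^2Ju|\big)\qquad\text{for }\rho\leq r\leq R .
\]
\end{cor}

\begin{proof}
Let $q=-(m-3+C_0r^\mu)$, $\delta=\mu/2$ and $\beta=r^{-1}-r^{\delta-1}$. Since $m\geq4$,
\[
(D+q)\beta=\delta(\delta+m-4)r^{\delta-1}-C_0r^\mu\beta\geq r^{\delta-1}(\delta^2-C_0r^\delta).
\]
Choose $R$ so that, on $(0,R]$, this is at least $1$ and \eqref{eq:lower} holds. Then Lemma \ref{lem:comparison} applies to $U=Pu$ and $B_r=A_r$ with the barrier $\Lambda\beta$, for any constant $\Lambda$ larger than $\|U(R)\|/\beta(R)$ and $\sup_r\|(D+A_r)U\|$.
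\end{proof}

\subsection{Existence and asymptotics of solutions}\label{sec:existence}

Let $\cK=\{\xi\circ\phi\mid\xi\in\iso(N)\}$. This is a finite-dimensional subspace of $C^{2,\alpha}_0(E)\cap\ker J$. Let $Q$ be the $L^2(M)$-orthogonal projection onto $\cK$.

\begin{prop}\label{prop:existence}
For every $\eta\in C^{0,\alpha}_{\mu-2}(E)$ there is $u\in C^{2,\alpha}_{-1}(E)$ such that $Ju+Qu=\eta$.
\end{prop}

\begin{proof}
For $\rho<R$, consider the $C^{2,\alpha}$ sections over $\{r\geq\rho\}$ which vanish on the boundary, and extend them by zero. By the Fredholm alternative, and since $Q$ has finite rank, the map $(u,c)\mapsto Ju+Qu-c\eta$ into $C^{0,\alpha}(\{r\geq\rho\},E)$, where $c\in\R$, has index one. Pick a non-zero element $(u_\rho,c_\rho)$ of its kernel, and let
\[
n(u,c)=\max_{r\geq R}|u|+\|Qu\|_{L^2(M)}+|c| .
\]
As $Ju_\rho=c_\rho\eta-Qu_\rho$, Corollary \ref{cor:barrier} gives
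\begin{equation}\label{eq:uniform}
\|u_\rho(r)\|\leq Cr^{-1}\,n(u_\rho,c_\rho)\qquad\text{for }r\leq R,
\end{equation}
with $C$ independent of $\rho$. In particular $n(u_\rho,c_\rho)\neq0$, and we normalise it to be $1$.

By \eqref{eq:uniform} and the Schauder estimate, the $u_\rho$ are bounded in $C^{2,\alpha}$ on each compact subset of $M\setminus S$ as $\rho\to0$. Along a subsequence, $c_\rho\to c$ and $u_\rho\to u$ in $C^2_{\mathrm{loc}}$. The convergence also holds in $L^2(M)$, by \eqref{eq:uniform} and because $r^{-1}$ is square-integrable. Therefore
\[
Ju+Qu=c\eta,\qquad n(u,c)=1,
\]
and $u\in C^{2,\alpha}_{-1}(E)$ by (W3). It remains to show that $c\neq0$, for then $u/c$ is a solution.

Suppose that $c=0$. In Green's formula for $u$ and $Qu$ on $\{r\geq\rho\}$, the boundary terms are $\cO(\rho^{m-3})$ and tend to zero. Hence
\[
\|Qu\|_{L^2(M)}^2=-\langle Ju,Qu\rangle_{L^2(M)}=-\langle u,JQu\rangle_{L^2(M)}=0 .
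\]
So $Ju=0$, and condition 4 gives $u\in\cK$. Then $u=Qu=0$, which contradicts $n(u,c)=1$.
\end{proof}

\begin{lem}\label{lem:expansion}
Let $\nu\in[\mu-1,\mu]\setminus\{0\}$, and let $u\in C^{2,\alpha}_{\nu-\mu}(E)$ satisfy $Ju\in C^{0,\alpha}_{\mu-2}(E)$. Then for each $s\in S$ there are $v_s\in\ker(J^{\varphi_s}+m-3)$ and $w_s\in\ker J^{\varphi_s}$ such that
\[
\|u(r)-r^{-1}v_s-w_s\|=\cO(r^\nu).
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:polar}, the section $U=Pu$ satisfies
\[
U-u=\cO(r^\nu),\qquad U=\cO(r^{-1}),\qquad(D+A)U=\cO(r^\nu).
\]
So it is enough to expand $U$, which we decompose according to the spectrum of $A$.

Let $y(r)=\langle U(r),e\rangle$, where $e$ is an eigensection with eigenvalue $3-m$ or $0$. Then
\[
(r\partial_r-\nu_+)(r\partial_r-\nu_-)y=\cO(r^\nu),
\]
with $(\nu_+,\nu_-)=(-1,3-m)$ or $(0,2-m)$ respectively. Note that $\nu\neq\nu_\pm$. Each factor $r\partial_r-\nu_\pm$ therefore has a right inverse which preserves the bound $\cO(r^\nu)$, namely $z\mapsto r^{\nu_\pm}\int_{r_\pm}^rt^{-\nu_\pm-1}z(t)\,\diff t$, where $r_\pm=0$ if $\nu>\nu_\pm$ and $r_\pm=R$ otherwise. Up to $\cO(r^\nu)$, the function $y$ is thus a combination of $r^{\nu_+}$ and $r^{\nu_-}$, the latter being replaced by $r^{-1}\log r$ for a double root. In all cases the second function is excluded by $y=\cO(r^{-1})$. These components produce the terms $r^{-1}v_s+w_s$.

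By condition 1, the remaining part $U_+$ of $U$ satisfies $\langle AU_+,U_+\rangle\geq\lambda\|U_+\|^2$, and we still have $\|(D+A)U_+\|\leq Cr^\nu$. For $\Lambda,t>0$, the function $\beta=\Lambda r^\nu+tr^{2-m}$ satisfies
\[
(D+\lambda)\beta\geq\Lambda\big(\lambda-\nu(\nu+m-2)\big)r^\nu,
\]
and the bracket is positive by \eqref{eq:mu}. Fix $\Lambda$ large, independently of $t$. Since $\|U_+\|=\cO(r^{-1})=o(r^{2-m})$, Lemma \ref{lem:comparison} applies on $[\rho,R]$ for all small $\rho$. Letting $\rho\to0$ and then $t\to0$, we get $\|U_+\|\leq\Lambda r^\nu$.
\end{proof}

\section{Variations of the tension}\label{sec:tension}

In Section \ref{sec:fixed} we vary the map and the metric while the singular points stay in place. The motion of these points is added in Section \ref{sec:moving}. Throughout, $\chi_s$ is a cut-off function equal to $1$ on the unit ball around $s$ and supported in the ball of radius $2$.

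\subsection{The tension as a map between Banach spaces}\label{sec:fixed}

Let $W=\bigoplus_s\ker J^{\varphi_s}$. Consider small $u\in C^{2,\alpha}_\mu(E)$ and $w=(w_s)\in W$, and a $C^{1,\alpha}$ metric $\gamma$ close to $g$. Let $\gamma_s$ be the matrix of $\gamma$ at the point $s$. Using the family \eqref{eq:integrable}, define
\begin{equation}\label{eq:ansatz}
\Phi_s(x)=\varphi_{s,w_s}\bigg(\frac{\gamma_s^{1/2}x}{|\gamma_s^{1/2}x|}\bigg),\qquad\Psi=\phi+u+\sum_{s\in S}\chi_s(\Phi_s-\phi_s),\qquad\psi=\pi\circ\Psi .
\end{equation}
The map $\Phi_s$ is harmonic for the constant metric $\gamma_s$, because $\gamma_s^{1/2}$ is an isometry from $(\R^m,\gamma_s)$ to Euclidean space. For $\xi\in\iso(N)$, let
\[
F(u,w,\xi,\gamma)=\Pi(\phi)\big(\xi\circ\psi-\tau_\gamma(\psi)\big).
\]
As $\psi$ is uniformly close to $\phi$, the projection $\Pi(\phi)$ is injective on $T_\psi N$. Hence $F$ vanishes exactly when $\tau_\gamma(\psi)=\xi\circ\psi$.

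\begin{prop}\label{prop:C1}
Near $(0,0,0,g)$, $F$ is a $C^1$ map
\[
C^{2,\alpha}_\mu(E)\times W\times\iso(N)\times C^{1,\alpha}(\mathrm{Sym}^2T^*M)\longrightarrow C^{0,\alpha}_{\mu-2}(E).
\]
\end{prop}

\begin{proof}
By (W2), the term $\xi\circ\psi$ is $C^1$ with values in $C^{0,\alpha}_0\subset C^{0,\alpha}_{\mu-2}$, and by (W1) multiplication by $\Pi(\phi)$ is bounded. So we only need to treat $\tau_\gamma(\psi)$. Away from $S$, it is a smooth function of the $2$-jet of $\Psi$ and the $1$-jet of $\gamma$, and the unweighted version of (W2) applies.

On the unit ball around $s$, each term in \eqref{eq:tension} carries two derivatives in total. Therefore
\[
r^2\tau_\gamma(\psi)=G(y),\qquad y=(\Psi,\ r\partial\Psi,\ r^2\partial^2\Psi,\ \gamma,\ r\partial\gamma),
\]
for a fixed smooth function $G$, defined on the convex set where the fourth entry is positive definite. We compare $y$ with
\[
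y_0=(\Phi_s,\ r\partial\Phi_s,\ r^2\partial^2\Phi_s,\ \gamma_s,\ 0).
\]
The function $y_0$ is dilation-invariant and smooth in $(x,w_s,\gamma_s)$, so it depends smoothly on the data as an element of $C^{0,\alpha}_0$. Since $\Psi-\Phi_s=(\phi-\phi_s)+u$, and since $\gamma-\gamma_s$ and $r\partial\gamma$ are bounded in $C^{0,\alpha}_1$ by $C\|\gamma\|_{C^{1,\alpha}}$, the difference $y-y_0$ is a continuous affine function of the data with values in $C^{0,\alpha}_\mu$. Finally $G(y_0)=r^2\tau_{\gamma_s}(\Phi_s)=0$, so that
\[
G(y)=H(y,y_0)\,(y-y_0),\qquad H(y,y_0)=\int_0^1\diff G\big(y_0+t(y-y_0)\big)\,\diff t .
\]
By (W2) and (W1), the right-hand side is $C^1$ with values in $C^{0,\alpha}_\mu$.
\end{proof}

\subsection{Motion of the singular set}\label{sec:moving}

For $a=(a_s)\in(\R^m)^S$, let $X_a=\sum_s\chi_sa_s$, viewed as a vector field on $M$, and let $f_a$ be the time-one flow of $-X_a$. For a small symmetric $2$-tensor $\kappa$ of class $C^{1,\alpha}$, set
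\[
\cF(u,w,a,\xi;\kappa)=F(u,w,\xi,f_a^*g+\kappa).
\]
Only the fixed smooth metric $g$ is pulled back here. So $\cF$ is $C^1$ near the origin, where it vanishes.

\begin{prop}\label{prop:derivative}
Let $\hat w=\Pi(\phi)\sum_s\chi_sw_s$, where $w_s$ is extended by dilation invariance. The derivative of $\cF$ in $(u,w,a,\xi)$ at the origin is
\[
L(u,w,a,\xi)=J\big(u+\hat w+\diff\phi(X_a)\big)+\xi\circ\phi .
\]
In particular, $J\hat w$ and $J(\diff\phi(X_a))$ belong to $C^{0,\alpha}_{\mu-2}(E)$.
\end{prop}

\begin{proof}
The derivative exists, so we may compute it pointwise on $M\setminus S$. At the origin $\psi=\phi$, and the variation of $\psi$ in the direction $(u,w)$ is $u+\hat w$. This gives the terms in $u$, $w$ and $\xi$.

For small $a$ we have $f_a(x)=x-a_s$ near $s$. The coordinates being normal, $(f_a^*g)_s=I+\cO(|a|^2)$, and so $\psi$ does not vary to first order in $a$. Differentiating the identity $\tau_{f_{ta}^*g}(\phi\circ f_{ta})=0$ at $t=0$ yields $-\frac{\diff}{\diff t}\big|_{t=0}\tau_{f_{ta}^*g}(\phi)=J(\diff\phi(X_a))$, which is the term in $a$.
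\end{proof}

\section{The deformation theorem}\label{sec:proof}

We check that the Implicit Function Theorem applies to $\cF$, then show that its zeros give conically singular harmonic maps, and finally adjust the metric.

\subsection{Surjectivity of the linearisation}

\begin{prop}\label{prop:onto}
The operator $L\colon C^{2,\alpha}_\mu(E)\oplus W\oplus(\R^m)^S\oplus\iso(N)\to C^{0,\alpha}_{\mu-2}(E)$ is surjective and has finite-dimensional kernel.
\end{prop}

\begin{proof}
If $L(u,0,0,0)=0$, then $u\in\cK$ by condition 4. The other variables range over finite-dimensional spaces, so $\ker L$ is finite-dimensional.

Let $\eta\in C^{0,\alpha}_{\mu-2}(E)$. Proposition \ref{prop:existence} provides $z_0\in C^{2,\alpha}_{-1}(E)$ and $\xi\in\iso(N)$ with $Jz_0+\xi\circ\phi=\eta$. By Lemma \ref{lem:expansion} with $\nu=\mu-1$ and Lemma \ref{lem:translations}, there is $a\in(\R^m)^S$ such that $\|(z_0-\partial_{a_s}\phi_s)(r)\|=\cO(r^{\mu-1})$ at each $s$. Let
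\[
z=z_0-\diff\phi(X_a).
\]
Then $\|z(r)\|=\cO(r^{\mu-1})$, and $Jz\in C^{0,\alpha}_{\mu-2}$ by Proposition \ref{prop:derivative}. So $z\in C^{2,\alpha}_{\mu-1}$ by (W3).

Whenever Lemma \ref{lem:expansion} is applied to $z$, the coefficients $v_s$ vanish, because $z=o(r^{-1})$. Together with (W3), this shows that for $\nu\in[\mu-1,\mu]\setminus\{0\}$,
\[
z\in C^{2,\alpha}_{\nu-\mu}\quad\Longrightarrow\quad z\in C^{2,\alpha}_{\min\{\nu,0\}}.
\]
We use this for $\nu=2\mu-1,3\mu-1,\dots$, up to the first positive value. None of these numbers is zero, by \eqref{eq:mu}, and we obtain $z\in C^{2,\alpha}_0$. A last application of Lemma \ref{lem:expansion}, with $\nu=\mu$, gives $w\in W$ such that $\|z(r)-w_s\|=\cO(r^\mu)$ at each $s$. Since $\hat w-w_s=\cO(r^\mu)$ and $J\hat w\in C^{0,\alpha}_{\mu-2}$, the section $u=z-\hat w$ lies in $C^{2,\alpha}_\mu(E)$ by (W3). By construction, $L(u,w,a,\xi)=\eta$.
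\end{proof}

\subsection{The Killing term and regularity}

\begin{lem}\label{lem:zeros}
If $F(u,w,\xi,\gamma)=0$ and $\gamma$ is smooth, then the map $\psi$ in \eqref{eq:ansatz} is harmonic for $\gamma$. It is conically singular along $S$, with tangent maps $\Phi_s$.
\end{lem}

\begin{proof}
We know that $\tau_\gamma(\psi)=\xi\circ\psi$. Since $\nabla\xi$ is skew-symmetric, the $1$-form $\omega=h(\diff\psi,\xi\circ\psi)$ satisfies
\[
\operatorname{div}_\gamma\omega=h(\tau_\gamma(\psi),\xi\circ\psi)=|\tau_\gamma(\psi)|^2 .
\]
As $|\omega|=\cO(r^{-1})$, its flux through $\{r=\rho\}$ is $\cO(\rho^{m-2})$. Integrating over $\{r\geq\rho\}$ and letting $\rho\to0$, we find $\tau_\gamma(\psi)=0$.

Thus $\psi$ is a $C^{2,\alpha}_{\mathrm{loc}}$ solution of the semilinear system $\operatorname{div}_\gamma\diff\psi=\tr_\gamma\mathrm{I\!I}_\psi(\diff\psi,\diff\psi)$, where $\mathrm{I\!I}$ is the second fundamental form of $N$. It is therefore smooth on $M\setminus S$. Near $s$, the maps $\psi(\rho\,\cdot)$ solve this system for the metrics $\gamma_{ij}(\rho x)$, which converge smoothly to $\gamma_s$ as $\rho\to0$. These maps are bounded in $C^{2,\alpha}$ on each compact annulus, and hence in every $C^k(\An)$ by the Schauder estimates. Moreover $|\psi-\Phi_s|=|\pi\circ\Psi-\pi\circ\Phi_s|=\cO(r^\mu)$. The interpolation inequality
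\[
\|e\|_{C^k(\An)}^2\leq C_k\|e\|_{C^0(\An)}\|e\|_{C^{2k}(\An)},
\]
applied to $e=\psi(\rho\,\cdot)-\Phi_s$, now gives $\psi=\Phi_s+\cO_\infty(r^{\mu/2})$.
\end{proof}

\subsection{Proof of the deformation theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:onto}, $L$ restricts to an isomorphism on a closed complement of its kernel. The Implicit Function Theorem gives a $C^1$ map $\kappa\mapsto(u(\kappa),w(\kappa),a(\kappa),\xi(\kappa))$, defined for $\kappa$ small in $C^{1,\alpha}$ and vanishing at $0$, such that
\[
F\big(u(\kappa),w(\kappa),\xi(\kappa),f_{a(\kappa)}^*g+\kappa\big)=0 .
\]
It remains to choose $\kappa$ so that the metric in this equation is isometric to $\tilde g$.

For $b$ in the closed unit ball $\mathbb B$ of $(\R^m)^S$, let $\kappa_b=f_b^*(\tilde g-g)$. Since $\tilde g$ is smooth, $b\mapsto\kappa_b$ is continuous with values in $C^{1,\alpha}$. Moreover $\|\kappa_b\|_{C^{1,\alpha}}\leq C\|\tilde g-g\|_{C^{1,\alpha}}$, with $C$ independent of $b\in\mathbb B$ and of $\tilde g$. If $\|\tilde g-g\|_{C^{1,\alpha}}$ is small enough, $b\mapsto a(\kappa_b)$ is therefore a continuous map of $\mathbb B$ into itself. By Brouwer's theorem it has a fixed point $b$, and then
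\[
f_{a(\kappa_b)}^*g+\kappa_b=f_b^*g+f_b^*(\tilde g-g)=f_b^*\tilde g .
\]
This metric is smooth. By Lemma \ref{lem:zeros}, the corresponding map $\psi$ is harmonic for $f_b^*\tilde g$ and conically singular along $S$. Hence $\tilde\phi=\psi\circ f_b^{-1}$ is harmonic for $\tilde g$ and conically singular along $\tilde S=f_b(S)$.
\end{proof}

\begin{rem}\label{rem:close}
The solution map is $C^1$ and vanishes at $0$, so at the fixed point
\[
\|u\|_{C^{2,\alpha}_\mu}+|w|+|b|\leq C\|\tilde g-g\|_{C^{1,\alpha}} .
\]
By \eqref{eq:ansatz}, a bound of the same form holds for the displacement of the singular points, for $\sup|\tilde\phi\circ f_b-\phi|$, and for $\Phi_s-\phi_s$ in each $C^k(\Sp^{m-1})$. In particular the new tangent maps are not constant, and every point of $\tilde S$ is a genuine singularity.
\end{rem}

\end{document}
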